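\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\Ii{{\mathcal I}}
\def\gk{\mathrm{GKdim}}
\def\hx{\hat{x}}
\def\hy{\hat{y}}
\def\bomega{\bar{\omega}}

\begin{document}

\title[The pillow, cones and lens spaces by averaging]{Differential smoothness of the noncommutative pillow, cones and lens spaces by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short and uniform proof of the theorem of Brzezi\'nski and Sitarz that the noncommutative pillow, the quantum cones and the quantum lens spaces are differentially smooth. Each of these algebras is the fixed point algebra $B$ of a finite group acting on an algebra $A$ with a quantum exterior calculus. Averaging over the group shows that the restricted calculus on $B$ is integrable as soon as the differentials of elements of $B$ generate the one-forms over $A$. This condition takes a few lines to check in each case. The calculi obtained are those of the original proof.
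\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
The quotient of a manifold by a finite group may be singular at the fixed points, and yet a noncommutative deformation of it may show no sign of singularity. For the noncommutative pillow \cite{BraEll}, the quantum lens spaces \cite{HonSzy} and the quantum cones this was established in homological terms in \cite{Brz:smo} and \cite{Brz:com}. Brzezi\'nski and Sitarz \cite{BrzSit} gave it a differential-geometric meaning. Building on the integral forms of \cite{Brz:con} and \cite{BrzElK}, they called a calculus {\em integrable} if its de Rham complex is isomorphic to a complex of integral forms, and an algebra {\em differentially smooth} if it has a connected integrable calculus of the correct dimension. Their main result is the following.\medskip

\noindent{\bf Theorem~A.}
{\em The following algebras are differentially smooth, of dimensions $2$, $2$ and $3$ respectively:
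\begin{enumerate}
\item the noncommutative pillow algebra $\cO(\PP_\theta)$, for irrational $\theta$;
\item the quantum cone algebras $\cO(C^N_{q,\kappa})$, for $N\geq 1$, $q>0$ and real $\kappa\neq 0$;
\item the quantum lens space algebras $\cO(L_q(N;1,N))$, for $N\geq 1$ and $q\in(0,1)$.
\end{enumerate}}
\medskip

The proof in \cite{BrzSit} rests on two criteria, one for two-dimensional calculi and one for principal comodule algebras. (The second is noted there to apply to all three families.) In each case one has to know that a grading is strong, and to show separately that the invariant forms are generated by invariant functions and their differentials. For the lens spaces one also needs the integrability of the calculus on $SU_q(2)$ and a further condition on products of forms, checked degree by degree. Several of these steps are taken from \cite{Brz:smo}, \cite{Brz:com} and \cite{BrzElK}. Later transfer results, such as \cite{BrzLom} and \cite{RubRey}, pass from an algebra to its extensions rather than to its invariants, and we know of no other proof of Theorem~A.

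The point of the present paper is that all these steps can be replaced by one condition on one-forms. If $B=A^G$ is the fixed point algebra, the condition reads
\begin{equation}\label{unramified}
\Omega^1A = dB\, A .
\end{equation}
Classically it says that the quotient map is unramified. Given \eqref{unramified}, both the generation of invariant forms and the duality follow by averaging over $G$; see Theorem~\ref{thm.descent}. The condition is easy to test, because coefficients may be taken from the whole of $A$, so that no generators of modules of invariant forms need be found. For the pillow it comes down to the invertibility of a commutator. For the cones and lens spaces it comes down to the same pair of coprime polynomials. Strong gradings, Hopf--Galois theory and computations with two-forms do not enter. We prove integrability of the very calculi used in \cite[Theorems~3.2, 4.1 and 5.1]{BrzSit}, and take for granted only the standard monomial bases and calculi of the noncommutative torus, the quantum disc and $SU_q(2)$.

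Several ingredients have earlier sources. Lemma~\ref{lem.pairing} is one implication of \cite[Theorem~2.2]{BrzSit}, and is reproved here. Dual bases are used to establish integrability in \cite[Lemma~2.7]{BrzSit}. The identities \eqref{hats} are from \cite[Section~3]{BrzSit}, and \eqref{commutator} is a variant of a commutator in \cite[Section~5]{BrzSit}. Coprime polynomials are used to generate one-forms in \cite[Lemma~3.2]{Brz:com} and \cite[Section~4]{Brz:gwa}. Averaging is the classical Reynolds operator; it is applied to finite-dimensional Frobenius algebras, for example, in \cite{Mar}. Our contribution is the reduction of the whole theorem to \eqref{unramified} and the way in which this condition is verified.\medskip

\noindent{\bf Notation.}
Algebras are complex, associative and unital. Products of forms are written without the wedge, and a product of subspaces means the linear span of products. For $q>0$ and $j\in\ZZ$, the $q$-integers are defined by $[0]_q=0$ and $[j+1]_q=[j]_q+q^j$. They increase strictly with $j$. We put $\epsilon=\exp(2\pi i/N)$.

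\section{Integrable calculi over fixed point algebras}

\subsection{Integrability and differential smoothness}
We recall the definitions from \cite[Section~2]{BrzSit}. A {\em calculus} over an algebra $B$ is a differential graded algebra $(\Omega B,d)$ with $\Omega^0B=B$ and $\Omega^kB=(dB)^kB$. By the Leibniz rule, $(dB)^kB=B(dB)^k$. The calculus is {\em connected} if only scalars in $B$ are annihilated by $d$, and it is {\em $n$-dimensional} if $n$ is its highest non-zero degree. A calculus over $A$ {\em restricts} to the calculus $\bigoplus_k(dB)^kB$ over any subalgebra $B\subseteq A$.

Let $\Ii_mB$ be the space of right $B$-linear maps $\Omega^mB\to B$, with $\Ii_0B$ identified with $B$. Elements $b\in B$ and forms $\eta$ act on such maps by $(b\cdot\phi\cdot\eta)(\eta')=b\phi(\eta\eta')$. A {\em complex of integral forms} consists of linear maps $\nabla_m:\Ii_{m+1}B\to\Ii_mB$, $m\geq0$, such that $\nabla_m\circ\nabla_{m+1}=0$ and
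\begin{equation}\label{divergence}
\nabla_m(\phi)(\eta)=\nabla_0(\phi\cdot\eta)+(-1)^{m+1}\phi(d\eta),\qquad \phi\in\Ii_{m+1}B,\ \eta\in\Omega^mB.
\end{equation}
For $m=0$ this says that $\nabla_0$ is a {\em divergence}, and for $m>0$ that $\nabla_m$ is its extension.

\begin{definition}
An $n$-dimensional calculus $\Omega B$ is {\em integrable} if there are a complex of integral forms, an automorphism $\nu$ of $B$ and linear bijections $\Theta_k:\Omega^kB\to\Ii_{n-k}B$, $0\leq k\leq n$, such that
$$
\Theta_k(b\mu b')=\nu(b)\cdot\Theta_k(\mu)\cdot b',\qquad \Theta_{k+1}\circ d=\nabla_{n-k-1}\circ\Theta_k\quad (k<n),
$$
for $b,b'\in B$ and $\mu\in\Omega^kB$. A finitely generated algebra of Gelfand--Kirillov dimension $n$ is {\em differentially smooth} if it has an $n$-dimensional connected integrable calculus.
\end{definition}

Two immediate properties of the Gelfand--Kirillov dimension \cite{KraLen} will suffice. It does not increase on passing to a subalgebra, and it is at least $n$ if the ordered monomials in some $n$ elements are linearly independent.

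\begin{lemma}\label{lem.pairing}
Let $\Omega B$ be an $n$-dimensional calculus, $\nu$ an automorphism of $B$, and $\pi:\Omega^nB\to B$ a linear map with $\pi(b\mu b')=\nu(b)\pi(\mu)b'$. If the maps
$$
\Omega^kB\to\Ii_{n-k}B,\qquad \mu\mapsto\pi\cdot\mu,\qquad 0\leq k\leq n,
$$
are bijective, then $\Omega B$ is integrable.
\end{lemma}
\begin{proof}
Set $\Theta_k(\mu)=(-1)^{(n-1)k}\pi\cdot\mu$ and $\nabla_{n-k-1}=\Theta_{k+1}\circ d\circ\Theta_k^{-1}$. Only \eqref{divergence} needs checking. Let $k+m=n-1$ and write $\phi=\Theta_k(\mu)$. Since $\nabla_0(\pi\cdot\mu')=(-1)^{n-1}\pi(d\mu')$ for $\mu'\in\Omega^{n-1}B$, we have
$$
\nabla_0(\phi\cdot\eta)=(-1)^{(n-1)(k+1)}\pi\big((d\mu)\eta+(-1)^k\mu\, d\eta\big)=\nabla_m(\phi)(\eta)+(-1)^m\phi(d\eta).\qedhere
$$
\end{proof}

\subsection{Descent by averaging}
By a {\em frame} of a calculus $\Omega A$ we mean one-forms $\omega_1,\ldots,\omega_n$ such that:
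\begin{enumerate}
\item[(a)] $a\omega_i=\omega_i\sigma_i(a)$ for all $a\in A$, where the $\sigma_i$ are automorphisms of $A$;
\item[(b)] $\omega_i^2=0$, and $\omega_i\omega_j$ is a non-zero scalar multiple of $\omega_j\omega_i$;
\item[(c)] the ordered products $\omega_I=\prod_{i\in I}\omega_i$, $I\subseteq\{1,\ldots,n\}$, are a basis of the right $A$-module $\Omega A$.
\end{enumerate}
Put $\omega=\omega_1\cdots\omega_n$ and $\nu=\sigma_n\circ\cdots\circ\sigma_1$, and define $\pi:\Omega^nA\to A$ by $\pi(\omega a)=a$. Then $a\omega=\omega\nu(a)$, so $\pi(a\mu a')=\nu(a)\pi(\mu)a'$.

For the rest of this section a finite group $G$ acts on $\Omega A$ by automorphisms of the differential graded algebra, {\em rescaling each $\omega_i$ and fixing $\omega$}. We write $B=A^G$, and $\Omega B$ for the restriction of $\Omega A$ to $B$. The action commutes with $\pi$ and, by (a), with the $\sigma_i$. Hence the $\sigma_i$ and $\nu$ restrict to automorphisms of $B$.

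\begin{theorem}\label{thm.descent}
If $\omega_1,\ldots,\omega_n\in dB\,A$, then $\Omega B=(\Omega A)^G$, and $\Omega B$ is an $n$-dimensional integrable calculus. It is connected if $\Omega A$ is.
\end{theorem}
\begin{proof}
The last claim is clear. The average $E=|G|^{-1}\sum_{g\in G}g$ projects $\Omega A$ onto $(\Omega A)^G$ and commutes with left and right multiplication by invariant forms. By assumption $\Omega^1A=dB\,A$, so $\Omega^mA=dB\,\Omega^{m-1}A$ and, by induction,
\begin{equation}\label{generation}
\Omega^mA=(dB)^mA=\Omega^mB\,A.
\end{equation}
Applying $E$ gives $(\Omega^mA)^G=\Omega^mB$. In particular $\Omega^nB=\omega B$, so $\Omega B$ is $n$-dimensional and $\pi$ maps $\Omega^nB$ to $B$.

We check the hypothesis of Lemma~\ref{lem.pairing}. Fix $k+m=n$, and let $I,J$ run over $m$-element subsets of $\{1,\ldots,n\}$. By (b), a non-zero scalar multiple $\bomega_I$ of the product complementary to $\omega_I$ satisfies $\bomega_I\omega_J=\delta_{IJ}\,\omega$ for all $J$.

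Suppose that $\mu\in\Omega^kB$ and $\pi\cdot\mu$ vanishes on $\Omega^mB$. Then $\mu\,\Omega^mA=0$ by \eqref{generation}. Writing $\mu=\sum_Ia_I\bomega_I$ we get $a_I\omega=\mu\omega_I=0$, so $\mu=0$. This proves injectivity.

For surjectivity, start from $\eta=\sum_I\omega_I\pi(\bomega_I\eta)$, which holds for all $\eta\in\Omega^mA$. By \eqref{generation}, each $\omega_I$ is a sum of terms $\gamma a$ with $\gamma\in\Omega^mB$ and $a\in A$, and $a\,\pi(\bomega_I\eta)=\pi(\nu^{-1}(a)\bomega_I\eta)$. Thus there are finitely many $\gamma_j\in\Omega^mB$ and $\mu_j\in\Omega^kA$ such that $\eta=\sum_j\gamma_j\pi(\mu_j\eta)$ for all $\eta$. For invariant $\eta$, averaging turns this into
$$
\eta=\sum_j\gamma_j\,\pi\big(E(\mu_j)\eta\big),\qquad \eta\in\Omega^mB.
$$
Consequently every $\phi\in\Ii_mB$ equals $\pi\cdot\mu$, where $\mu=\sum_j\nu^{-1}(\phi(\gamma_j))E(\mu_j)\in\Omega^kB$.
\end{proof}

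\subsection{Full elements}
Call $x\in A$ {\em full} if $1\in BxA$. The space $dB\,A$ is stable under left multiplication by $B$, by the Leibniz rule, and $\omega_iB=B\omega_i$. Therefore,
\begin{equation}\label{cancel}
\mbox{if $x$ is full and $\omega_ix\in dB\,A$, then $\omega_i\in\omega_iBxA=B\omega_ixA\subseteq dB\,A$.}
\end{equation}
The next lemma supplies the full elements for both the cones and the lens spaces.

\begin{lemma}\label{lem.full}
Let $z,w\in A$ satisfy $wz-qzw=\kappa$, where $q>0$ and $\kappa\in\RR\setminus\{0\}$. If $zw$, $z^N$ and $w^N$ belong to $B$ for some $N\geq1$, then $z^m$ and $w^m$ are full for all $m\geq0$.
\end{lemma}
\begin{proof}
Put $h=zw$ and $h_j=q^jh+\kappa[j]_q$, so that $h_0=zw$ and $h_1=wz$. The relation gives $wh_j=h_{j+1}w$ and $zh_j=h_{j-1}z$, whence
\begin{equation}\label{products}
z^kw^k=h_0h_{-1}\cdots h_{1-k},\qquad w^kz^k=h_1h_2\cdots h_k.
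\end{equation}
As a polynomial in $h$, the factor $h_j$ has the root $\kappa[-j]_q$, and these roots are distinct. The two products are therefore coprime, so there are polynomials $f$ and $g$ with
$$
1=f(h)\,z^kw^k+g(h)\,w^kz^k.
$$
Take $k\geq m$ to be a positive multiple of $N$. Then $f(h),g(h),z^k,w^k\in B$, so both summands lie in $Bz^mA$ and also in $Bw^mA$.
\end{proof}

\section{The noncommutative pillow}
Let $\lambda=\exp(2\pi i\theta)$. The noncommutative torus algebra $A=\cO(\TT^2_\theta)$ is generated by unitaries $V,W$ with $VW=\lambda WV$, and has the basis $V^kW^l$, $k,l\in\ZZ$. The group $G=\ZZ_2$ acts by inverting $V$ and $W$, and the pillow algebra is $B=\cO(\PP_\theta)=A^G$.

The elements $f_{k,l}=V^kW^l+V^{-k}W^{-l}$ span $B$. Put $x=f_{1,0}$, $y=f_{0,-1}$ and $z=f_{1,-1}$. Since $xf_{k,l}=f_{k+1,l}+f_{k-1,l}$ and $f_{k,l}\,y=f_{k,l+1}+f_{k,l-1}$, the algebra $B$ is generated by $x,y,z$. The monomials $x^ky^l$ have distinct leading terms $V^kW^l$, and $\gk(A)=2$, so $\gk(B)=2$.

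The standard calculus $\Omega A$ has a frame of closed, anticommuting forms $\omega_V,\omega_W$ that commute with $A$, and
$$
d(V^kW^l)=i(k\omega_V+l\omega_W)V^kW^l.
$$
It is evidently connected. The action of $G$ extends to $\Omega A$ by changing the signs of $\omega_V$ and $\omega_W$, and it fixes $\omega_V\omega_W$.

\begin{theorem}\label{thm.pillow}
If $\lambda^4\neq1$, in particular if $\theta$ is irrational, then $\Omega B$ is a two-dimensional connected integrable calculus. Hence $\cO(\PP_\theta)$ is differentially smooth.
\end{theorem}
\begin{proof}
We have $dx=i\omega_V\hx$ and $dy=i\omega_W\hy$, where $\hx=V-V^{-1}$ and $\hy=W-W^{-1}$. By \eqref{cancel} and Theorem~\ref{thm.descent} it is enough to show that $\hx$ and $\hy$ are full. Multiplying out gives
\begin{equation}\label{hats}
\hx z-\lambda^{-1}z\hx=(1-\lambda^{-2})\hy,\qquad \hy z-\lambda z\hy=(\lambda^{-1}-\lambda)\hx,
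\end{equation}
so $B\hx A=B\hy A$. This right ideal of $A$ contains $\hx V=V^2-1$ and $\hy W=W^2-1$. Hence it contains their commutator $(1-\lambda^{-4})V^2W^2$, which is invertible.
\end{proof}

The invariant one-forms are $\omega_Va+\omega_Wa'$ with $a,a'$ odd under $G$, and the invariant two-forms are $\omega_V\omega_WB$. Thus $\Omega B=(\Omega A)^G$ is the calculus of \cite[Section~3.1]{BrzSit}.

\section{Quantum cones}
Let $q>0$ and $\kappa\in\RR$. The quantum disc algebra $A=\cO(D_{q,\kappa})$ is generated by $z,z^*$ with $z^*z-qzz^*=\kappa$, and has the basis $z^kz^{*l}$, $k,l\geq0$; see \cite{KliLes}. A generator of $G=\ZZ_N$ acts by $z\mapsto\epsilon z$, $z^*\mapsto\epsilon^{-1}z^*$, and the cone algebra is $B=\cO(C^N_{q,\kappa})=A^G$.

Put $a=zz^*$ and $b=z^N$. The algebra $B$ is spanned by the $z^kz^{*l}$ with $k\equiv l$ modulo $N$. By \eqref{products}, which holds for any $\kappa$, $z^kz^{*k}$ is a polynomial of degree $k$ in $a$. So the monomials $b^ka^l$ and $a^lb^{*(k+1)}$, $k,l\geq0$, form a basis of $B$. The relations used to define the cone in \cite{BrzSit} are $ab=b(q^Na+\kappa[N]_q)$, its adjoint, and \eqref{products} for $k=N$. They hold in $B$ and reduce every word in $a,b,b^*$ to this basis, so the two definitions agree. As $\gk(A)=2$ and the $b^ka^l$ are independent, $\gk(B)=2$.

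The standard calculus $\Omega A$ (see \cite{SinVak}, \cite[Section~3]{Brz:com}) has the frame $dz,dz^*$, with $dz^*dz=-q\,dz\,dz^*$ and with both automorphisms $\sigma_i$ given by $z\mapsto q^{-1}z$, $z^*\mapsto qz^*$. The Leibniz rule yields
\begin{equation}\label{d.disc}
d(z^kz^{*l})=[k]_{q^{-1}}\,dz\,z^{k-1}z^{*l}+q^{-k}[l]_q\,dz^*\,z^kz^{*(l-1)},
\end{equation}
so $\Omega A$ is connected. The action of $G$ extends to $\Omega A$ by $dz\mapsto\epsilon\,dz$, $dz^*\mapsto\epsilon^{-1}dz^*$, and it fixes $dz\,dz^*$.

\begin{theorem}\label{thm.cone}
If $\kappa\neq0$, then $\Omega B$ is a two-dimensional connected integrable calculus. Hence $\cO(C^N_{q,\kappa})$ is differentially smooth.
\end{theorem}
\begin{proof}
By \eqref{d.disc}, $db$ and $db^*$ are non-zero multiples of $dz\,z^{N-1}$ and $dz^*z^{*(N-1)}$. Both $z^{N-1}$ and $z^{*(N-1)}$ are full by Lemma~\ref{lem.full}. Now apply \eqref{cancel} and Theorem~\ref{thm.descent}.
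\end{proof}

\section{Quantum lens spaces}
Let $q\in(0,1)$. The $*$-algebra $A=\cO(SU_q(2))$ is generated by $\alpha,\beta$ with
\begin{gather*}
\alpha\beta=q\beta\alpha,\qquad \alpha\beta^*=q\beta^*\alpha,\qquad \beta\beta^*=\beta^*\beta,\\
\alpha\alpha^*=1-\beta\beta^*,\qquad \alpha^*\alpha=1-q^{-2}\beta\beta^*.
\end{gather*}
It has the basis $\alpha^k\beta^l\beta^{*m}$, $\alpha^{*(k+1)}\beta^l\beta^{*m}$, $k,l,m\geq0$, and $\gk(A)=3$. Note that $\alpha$ satisfies a quantum disc relation,
\begin{equation}\label{alpha.disc}
\alpha^*\alpha-q^{-2}\alpha\alpha^*=1-q^{-2}.
\end{equation}
Give $\alpha$ weight $1$, $\alpha^*$ weight $-1$, and $\beta,\beta^*$ weight $0$. Let a generator of $G=\ZZ_N$ act on elements of weight $k$ by $\epsilon^k$. The lens space algebra is $B=\cO(L_q(N;1,N))=A^G$.

The basis monomials of weight divisible by $N$ form a basis of $B$, so $B$ is generated by $\alpha^N$, $\beta$ and their adjoints. The relations used to define the lens space in \cite{BrzSit} are the commutation rules of $\beta,\beta^*$ with each other and with $\alpha^N,\alpha^{*N}$, together with \eqref{products} for $\alpha^N\alpha^{*N}$ and $\alpha^{*N}\alpha^N$. They reduce every word to this basis, so again the two definitions agree. The monomials $\alpha^{Nk}\beta^l\beta^{*m}$ are independent, whence $\gk(B)=3$.

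We use Woronowicz's three-dimensional calculus $\Omega A$ \cite{Wor}, in the conventions of \cite{BrzSit}. It is a $*$-calculus, so $d$ commutes with $*$. It has a frame $\omega_-,\omega_0,\omega_+$, with $\omega_0^*=-\omega_0$ and $\omega_-^*=q\omega_+$. The commutation rules are
$$
\omega_\pm u=q^{-s}u\,\omega_\pm,\qquad \omega_0u=q^{-2s}u\,\omega_0,
$$
where $s=1$ for $u=\alpha,\beta^*$ and $s=-1$ for $u=\alpha^*,\beta$. The differential is determined by
\begin{equation}\label{d.su}
\begin{aligned}
d\alpha&=\alpha\omega_0-q\beta\omega_+, &\qquad d\beta&=-q^2\beta\omega_0+\alpha\omega_-,\\
d\alpha^*&=-q^2\alpha^*\omega_0-q^{-1}\beta^*\omega_-, & d\beta^*&=\beta^*\omega_0+q^2\alpha^*\omega_+.
\end{aligned}
\end{equation}
Give $\omega_\pm$ weight $\pm1$ and $\omega_0$ weight $0$. Then the product and $d$ respect the weight, so the action of $G$ extends to $\Omega A$ and fixes $\omega_-\omega_0\omega_+$.

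The connectedness of $\Omega A$ is well known, and can be read off from \eqref{d.su}. Since $d$ preserves the weight and commutes with $*$, it suffices to consider a closed element $\sum_{l,m}c_{lm}\alpha^k\beta^l\beta^{*m}$ with fixed $k\geq0$. The left coefficient of $\omega_-$ in $d(\alpha^k\beta^l\beta^{*m})$ is zero if $l=0$, and is a positive multiple of $\alpha^{k+1}\beta^{l-1}\beta^{*m}$ otherwise. So only terms with $l=0$ occur. The left coefficient of $\omega_0$ in $d(\alpha^k\beta^{*m})$ is a positive multiple of $\alpha^k\beta^{*m}$ unless $k=m=0$. So the element is a scalar.

\begin{theorem}\label{thm.lens}
$\Omega B$ is a three-dimensional connected integrable calculus. Hence $\cO(L_q(N;1,N))$ is differentially smooth.
\end{theorem}
\begin{proof}
By \eqref{alpha.disc} and Lemma~\ref{lem.full}, all powers of $\alpha$ and of $\alpha^*$ are full. These powers commute with the frame up to non-zero scalars. From $\beta\omega_0\,\alpha^N=q^{-3N}\alpha^N\beta\omega_0$ and \eqref{d.su} we obtain
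\begin{equation}\label{commutator}
(d\beta)\alpha^N-q^{-3N}\alpha^Nd\beta=(q^{-N}-q^{-3N})\,\alpha^{N+1}\omega_-.
\end{equation}
Thus $\alpha^{N+1}\omega_-\in\Omega^1B$ and, taking adjoints, $\omega_+\alpha^{*(N+1)}\in\Omega^1B$. Since $\Omega^1B\subseteq dB\,A$, \eqref{cancel} gives $\omega_\pm\in dB\,A$. Finally,
$$
d(\alpha^N)-[N]_{q^{-2}}\,\alpha^N\omega_0\in A\omega_+=\omega_+A\subseteq dB\,A.
$$
Hence $\alpha^N\omega_0\in dB\,A$, and $\omega_0\in dB\,A$ by \eqref{cancel}. Theorem~\ref{thm.descent} now applies.
\end{proof}

Theorems~\ref{thm.pillow}, \ref{thm.cone} and \ref{thm.lens} together prove Theorem~A.

\begin{thebibliography}{99}

\bibitem{BraEll} O.~Bratteli, G.A.~Elliott, D.E.~Evans and A.~Kishimoto, {\em Non-commutative spheres.~I}, Internat.\ J.\ Math.\ {\bf 2} (1991), 139--166.

\bibitem{Brz:con} T.~Brzezi\'nski, {\em Non-commutative connections of the second kind}, J.\ Algebra Appl.\ {\bf 7} (2008), 557--573.

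\bibitem{Brz:smo} T.~Brzezi\'nski, {\em On the smoothness of the noncommutative pillow and quantum teardrops}, SIGMA {\bf 10} (2014), 015.

\bibitem{Brz:com} T.~Brzezi\'nski, {\em Complex geometry of quantum cones}, Fortschr.\ Phys.\ {\bf 62} (2014), 875--880; arXiv:1406.2517.

\bibitem{Brz:gwa} T.~Brzezi\'nski, {\em Noncommutative differential geometry of generalized Weyl algebras}, SIGMA {\bf 12} (2016), 059.

\bibitem{BrzElK} T.~Brzezi\'nski, L.~El Kaoutit and C.~Lomp, {\em Non-commutative integral forms and twisted multi-derivations}, J.\ Noncommut.\ Geom.\ {\bf 4} (2010), 281--312.

\bibitem{BrzLom} T.~Brzezi\'nski and C.~Lomp, {\em Differential smoothness of skew polynomial rings}, J.\ Pure Appl.\ Algebra {\bf 222} (2018), 2413--2426.

\bibitem{BrzSit} T.~Brzezi\'nski and A.~Sitarz, {\em Smooth geometry of the noncommutative pillow, cones and lens spaces}, J.\ Noncommut.\ Geom.\ {\bf 11} (2017), 413--449; arXiv:1410.6587.

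\bibitem{HonSzy} J.H.~Hong and W.~Szyma\'nski, {\em Quantum lens spaces and graph algebras}, Pacific J.\ Math.\ {\bf 211} (2003), 249--263.

\bibitem{KliLes} S.~Klimek and A.~Lesniewski, {\em A two-parameter quantum deformation of the unit disc}, J.\ Funct.\ Anal.\ {\bf 115} (1993), 1--23.

\bibitem{KraLen} G.R.~Krause and T.H.~Lenagan, {\em Growth of Algebras and Gelfand--Kirillov Dimension}, revised ed., Amer.\ Math.\ Soc., Providence, RI, 2000.

\bibitem{Mar} S.~Marsh, {\em The Morava E-theories of finite general linear groups}, arXiv:1001.1949.

\bibitem{RubRey} A.~Rubiano and A.~Reyes, {\em Transfer of differential smoothness to skew PBW extensions}, arXiv:2612.22094.

\bibitem{SinVak} S.~Sinel'shchikov and L.~Vaksman, {\em On $q$-analogues of bounded symmetric domains and Dolbeault complexes}, Math.\ Phys.\ Anal.\ Geom.\ {\bf 1} (1998), 75--100.

\bibitem{Wor} S.L.~Woronowicz, {\em Twisted $SU(2)$ group. An example of a non-commutative differential calculus}, Publ.\ Res.\ Inst.\ Math.\ Sci.\ {\bf 23} (1987), 117--181.

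\end{thebibliography}

\end{document}
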